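\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\AUT}{\ensuremath{\mathrm{AUT}}}
\newcommand{\DRAT}{\ensuremath{\mathrm{DRAT}}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bl}{\square}
\newcommand{\enq}[1]{\mathord{!}#1\,}
\newcommand{\deq}[1]{\mathord{?}#1\,}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Synthesizing Sequential Functions from Automatic Specifications over Infinite Words Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

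\begin{abstract}
Filiot and Winter proved that it is \textsc{ExpTime}-complete to decide whether a deterministic rational relation of infinite words is uniformized by a computable function, and that deterministic two-way transducers suffice as implementations. If the domain is closed, then one-way transducers, that is, implementations with bounded memory, suffice as well. They asked whether uniformization by one-way transducers is decidable for arbitrary domains, a question that was open even for automatic relations. We prove that it is undecidable, and in fact $\Pi^1_1$-complete, for both classes.

Removing one input from a total domain is enough to lose decidability. For such domains the problem is $\Sigma^0_2$-complete for automatic safety specifications, and it remains $\Pi^1_1$-complete for deterministic rational specifications. All our hard instances are uniformized by two-way transducers. The proofs rest on a specification that forces every one-way implementation to act as a perfect FIFO queue.
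\end{abstract}

\section{Introduction}

A specification is a relation between inputs and outputs. A function \emph{uniformizes} it if the function selects a correct output for every input that has one. A synthesis problem asks whether a given specification has a uniformizer in a prescribed class of implementations. Over infinite words, the classical instance takes automatic relations as specifications and Mealy machines as implementations~\cite{BL69}.

Filiot and Winter~\cite{FW} solved a far more liberal instance. Their specifications are the deterministic rational relations (\DRAT), which include the automatic ones (\AUT), and their implementations are all computable functions. Their main theorem states that this problem is \textsc{ExpTime}-complete, and that a computable uniformizer can always be replaced by a deterministic two-way transducer (2DFT).

To run a 2DFT on a stream, one has to store the input received so far. The implementations that need only bounded memory are the deterministic one-way transducers (1DFT), which compute the \emph{sequential} functions. Filiot and Winter strengthen their theorem from 2DFTs to 1DFTs under the hypothesis that the domain of the specification is topologically closed. In their conclusion they ask whether synthesis of 1DFTs is decidable for \DRAT{} without this hypothesis, and they point out that the question is open for \AUT{} too. We answer both questions.

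\begin{example}\label{ex:intro}
Suppose that the first output letter has to be the first input letter other than $\#$. A 1DFT must then stay silent on a prefix $\#^k$, and for large $k$ it forgets how long it has waited. Suppose that it goes on by copying its input, where $\bl$ is a blank:
\[
\begin{array}{lccccccccccc}
\text{input}  & \# & \# & \# & a & \bl & b & c & \bl & \bl & d & \cdots\\
\text{output} & a & \bl & b & c & \bl & \bl & d & \bl & \bl & \bl & \cdots
\end{array}
\]
An automaton scanning both rows in parallel meets each of $a,b,c,d$ twice, first in the output and later in the input. If we call the first occurrence a \emph{write} and the second a \emph{read}, then the automaton watches the operations of a FIFO queue. Finite automata with a queue are Turing powerful.
\end{example}

The example only suggests that one particular implementation is hard to verify. To show that synthesis is hard, we have to control all implementations, including those that drop, insert or postpone letters. The obstacle is that an automaton cannot check whether a long queue works correctly. Our key observation is that it suffices to check the queue while it is almost empty. The length of the queue is governed by the lengths of the gaps between letters. A finite-state machine cannot measure long gaps, so it has to behave in the same way when the queue is long.

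\subparagraph{Contributions.}
Our main result is that synthesis of sequential functions is $\Pi^1_1$-complete for \AUT{} and for \DRAT{} (Theorem~\ref{thm:main}). So the problem is undecidable, and it lies outside the arithmetical hierarchy. Every relation produced by our reductions has a 2DFT uniformizer. Hence it is also undecidable whether the two-way implementation promised by the theorem of Filiot and Winter can be replaced by a one-way implementation.

\subparagraph{Closed versus non-closed domains.}
The mildest way to violate closedness is to delete one word from a total domain. In Section~\ref{sec:single} we show that this already causes undecidability, even if the specification is a safety condition on the remaining inputs. We also show that the size of a smallest implementation has no computable bound (Corollary~\ref{cor:size}). The results on synthesis of 1DFTs are summarized below.
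\begin{center}
\begin{tabular}{llll}
\hline
domain & \AUT & \DRAT & \\
\hline
closed & \textsc{ExpTime}-complete & \textsc{ExpTime}-complete & \cite{FW,KZ16}\\
all words but one, safety & $\Sigma^0_2$-complete & $\Sigma^0_2$-complete & Thm.~\ref{thm:safety}\\
all words but one & $\Sigma^0_2$-hard & $\Pi^1_1$-complete & Thms.~\ref{thm:safety}, \ref{thm:drat}\\
arbitrary & $\Pi^1_1$-complete & $\Pi^1_1$-complete & Thm.~\ref{thm:main}\\
\hline
\end{tabular}
\end{center}

\subparagraph{Related work.}
For automatic relations with total domain, synthesis with delay is decidable by the theory of delay games~\cite{HL72,HKT10,KZ16}. For specifications that are themselves functions, computability and two-way implementations are studied in~\cite{DFKL20,CD22}. The two-way uniformizer of our hard instances is a variant of the function $\mathsf{replace}$ discussed in~\cite{CDFW23}.

Over \emph{finite} words, sequential uniformization is decidable for automatic relations, by Carayol and L\"oding~\cite{CL14}, and for deterministic rational relations, by Filiot, Jecker, L\"oding and Winter~\cite{FJLW16}. Our results show that neither theorem extends to infinite words. The reason is that an implementation must keep producing output on an infinite run of blanks. L\"oding and Spinrath~\cite{LS19} found a similar contrast for the equivalence problem of \DRAT.

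The closest undecidability results are of two kinds. One kind concerns nondeterministic rational specifications~\cite{CL14,FW}. The other, due to L\"oding and Winter~\cite{LW23}, concerns automatic relations of finite words, where the implementation must interleave input and output according to a given regular language. Here the specification is automatic and the 1DFT is unconstrained. The simulation of other machines by a queue is classical (see~\cite{BZ83,BFS21}); we include the short argument in the form we need.

\section{Preliminaries}

\subparagraph{Words and relations.}
For a finite alphabet $\Sigma$, let $\Sigma^\infty=\Sigma^*\cup\Sigma^\omega$. Positions in words start at $0$, and $\Sigma^\omega$ carries the Cantor topology. A relation $R\subseteq\Sigma^\omega\times\Gamma^\omega$ has domain $\dom(R)=\{\alpha\mid\exists\beta\ (\alpha,\beta)\in R\}$. We call $R$ a \emph{safety specification} if it is closed in the subspace $\dom(R)\times\Gamma^\omega$. In other words, an incorrect output for an input of the domain is refuted by finite prefixes.

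\subparagraph{Specifications.}
A relation is in \DRAT{} if it is recognized by a deterministic two-tape parity automaton. In such an automaton the state determines from which tape the next letter is read, and accepting runs read both tapes entirely. The relation is in \AUT{} if the two tapes are read alternately. Equivalently, it is an $\omega$-regular language over $\Sigma\times\Gamma$. In both cases the domain is effectively $\omega$-regular.

\subparagraph{One-way transducers.}
A 1DFT $\cS$ has a finite set $Q$ of states, an initial state, and a transition function $Q\times\Sigma\to\Gamma^*\times Q$. We write $\cS(u)$ for its output on $u\in\Sigma^\infty$. It \emph{realizes} $R$ if, for every $\alpha\in\dom(R)$, the word $\cS(\alpha)$ is infinite and $(\alpha,\cS(\alpha))\in R$.

In~\cite{FW}, a 1DFT also carries a parity condition that defines its domain. This makes no difference to the existence of a uniformizer, since one can take the product with a deterministic parity automaton for $\dom(R)$.

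\subparagraph{Counter machines.}
A $d$-counter machine is a finite graph of states, one of them initial, whose edges are labeled by instructions $\mathrm{inc}(i)$, $\mathrm{dec}(i)$ or $\mathrm{zero}(i)$ with $1\le i\le d$. The instruction $\mathrm{dec}(i)$ is enabled only if counter $i$ is positive, and $\mathrm{zero}(i)$ only if it is zero. Machines may be nondeterministic. A machine \emph{accepts} $(m,n)$ if it can reach a designated final state from its initial state with counter values $(m,n,0,\dots,0)$. We use three known facts.
\begin{enumerate}
\item[(F1)] It is $\Sigma^1_1$-hard to decide whether a two-counter machine has a \emph{recurring run}, that is, an infinite run that starts in the initial state with both counters zero and visits that state infinitely often~\cite{AH94}.
\item[(F2)] From an index of a recursively enumerable set of pairs one can compute a counter machine that accepts exactly this set~\cite{Minsky}.
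\item[(F3)] Finiteness of a recursively enumerable set, given by an index, is $\Sigma^0_2$-complete~\cite{Rogers}.
\end{enumerate}

\subparagraph{Problem statement.}
The \emph{sequential synthesis problem} for a class of relations asks whether a given relation of the class is realized by some 1DFT. We begin with the upper bounds.

\begin{proposition}\label{prop:upper}
The sequential synthesis problem for \DRAT{} is in $\Pi^1_1$. On safety specifications it is in $\Sigma^0_2$.
\end{proposition}

\begin{proof}
The run of a deterministic automaton is computable from the pair it reads, so ``$(\alpha,\beta)\in R$'' is arithmetical in $\alpha$ and $\beta$. A 1DFT $\cS$ realizes $R$ iff, for all $\alpha$ and $\beta$, $(\alpha,\beta)\in R$ implies that $\cS(\alpha)$ is infinite and $(\alpha,\cS(\alpha))\in R$. This statement is $\Pi^1_1$. The quantifier over $\cS$ is a number quantifier, and $\Pi^1_1$ is closed under number quantifiers.

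Now let $R$ be a safety specification. We claim that $\cS$ realizes $R$ iff
\begin{enumerate}
\item[(i)] $\cS(\alpha)$ is infinite for all $\alpha\in\dom(R)$, and
\item[(ii)] $R$ meets $u\Sigma^\omega\times\cS(u)\Gamma^\omega$ for every finite prefix $u$ of a word in $\dom(R)$.
\end{enumerate}
Both conditions are clearly necessary. Together they put $(\alpha,\cS(\alpha))$ in the closure of $R$ for every $\alpha\in\dom(R)$, and hence in $R$. Condition (i) is an inclusion of $\omega$-regular languages, so it is decidable. Condition (ii) is an emptiness test for each $u$, so it is $\Pi^0_1$. Quantifying over $\cS$ gives $\Sigma^0_2$.
\end{proof}

\section{Queue Specifications}\label{sec:queue}

We now turn Example~\ref{ex:intro} into a family of automatic relations. Each of them tests the queue while it is almost empty, and additionally forbids a regular set $K$ of queue behaviors. We show that the test forces every 1DFT to provide a perfect queue, and that a suitable input then makes this queue perform any prescribed sequence of operations.

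\subparagraph{Traces.}
Fix a finite set $A$ of at least two \emph{data letters} and a \emph{marked} copy $\bar A=\{\bar a\mid a\in A\}$. Both $a$ and $\bar a$ have \emph{value} $a$. Marks play a role only in Section~\ref{sec:safety}. Put
\[
A_\bl=A\cup\{\bl\},\qquad \Sigma=A_\bl\cup\{\#\},\qquad \Gamma=A_\bl\cup\bar A .
\]
An \emph{event} is a \emph{write} $\enq{b}$ with $b\in A\cup\bar A$, or a \emph{read} $\deq{a}$ with $a\in A$. Let $E_!$ and $E_?$ be the sets of writes and reads, and $E=E_!\cup E_?$. A \emph{trace} is a word in $E^\infty$. We number its writes from $0$, and likewise its reads.

A trace is \emph{legal} if, whenever read $j$ exists, write $j$ exists, precedes it, and has the same value. The \emph{content} of a finite legal trace is the word of the values that have been written but not read.

For $\gamma\in A_\bl^\omega$ and $\beta\in\Gamma^\omega$, the trace $\tr(\gamma,\beta)$ is obtained by scanning the positions $t=0,1,\dots$. At position $t$ we first emit $\enq{\beta(t)}$ if $\beta(t)\ne\bl$, and then $\deq{\gamma(t)}$ if $\gamma(t)\ne\bl$. We call $t$ the \emph{position} of these events.

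Let $C=\{\enq{b}\deq{a}\mid a\in A,\ b\in\{a,\bar a\}\}$, and let
\[
F=\{\tau\in C^*E_!^*E_?\ \cup\ C^*E_!^*E_?E_!^*E_? \mid \tau\text{ is not legal}\}.
\]
The language $F$ is regular. Indeed, a word of $C^*$ is legal and has empty content, and the legality of the rest depends only on its first two writes and its at most two reads. No legal trace has a prefix in $F$.

\subparagraph{The specifications.}
Let $D=(\#^*A_\bl)^\omega$. For $\alpha=\#^{n_0}e_0\#^{n_1}e_1\cdots\in D$ with $e_i\in A_\bl$, define
\[
\sigma(\alpha)=e_0\bl^{n_0}e_1\bl^{n_1}\cdots,\qquad h(\alpha)=e_0e_1\cdots .
\]
Let $D'=\Sigma^\omega\setminus\{\#^\omega\}$. For $\alpha\in D'$, let $\nu(\alpha)\in D$ be obtained by replacing with $\bl$ every $\#$ that comes after the first letter other than $\#$.

A set $K\subseteq CE_!E_!E^\infty$ is \emph{admissible} if $K\cap E^*$ is regular and $K\cap E^\omega$ is $\omega$-regular. For admissible $K$ we put
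\begin{align*}
R_K&=\{(\alpha,\beta)\in D\times\Gamma^\omega\mid \tr(\sigma(\alpha),\beta)\notin FE^\infty\cup K\},\\
R'_K&=\{(\alpha,\beta)\in D'\times\Gamma^\omega\mid(\nu(\alpha),\beta)\in R_K\}.
\end{align*}
Because of $\sigma$, a data letter is read at the \emph{start} of the run of $\#$ that precedes it. This sets a deadline for the corresponding write.

\begin{lemma}\label{lem:basic}
Let $K$ be admissible.
\begin{enumerate}
\item $R_K$ and $R'_K$ are effectively automatic.
\item Their domains are $D$ and $D'$. They are uniformized by $\sigma$ and $\sigma\circ\nu$, respectively, and these functions are computed by 2DFTs.
\item If $\alpha\in D$ and $\beta$ is $h(\alpha)$ with some data letters marked, then $\tr(\sigma(\alpha),\beta)$ is legal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The graph of $\sigma$ is the $\omega$-power of $\bigcup_{e\in A_\bl}\bigl((e,e)\cup(\#,e)(\#,\bl)^*(e,\bl)\bigr)$, and the graph of $\nu$ is $\omega$-regular too. The map $\tr$ is a morphism on words of letter pairs. The claim follows from the effective closure of $\omega$-regular languages under Boolean operations, projections and inverse morphisms.

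(2) A trace $\tr(\gamma,\gamma)$ lies in $C^\infty$. So it is legal, and it is not in $K$ because it has no two consecutive writes. To compute $\sigma$, a 2DFT moves to $e_i$, outputs it, returns to the start of $\#^{n_i}$, and crosses this factor again while printing blanks. For $\sigma\circ\nu$ it does so only for $i=0$.

(3) The letter $e_i$ is at position $i$ in $h(\alpha)$, and at position $i+n_0+\dots+n_{i-1}\ge i$ in $\sigma(\alpha)$.
\end{proof}

\subsection{From Implementations to Queues}

Let $\cS$ be a 1DFT with $N$ states that realizes $R_K$ or $R'_K$, and put $P=N!$. After reading $P$ copies of one letter $e$, the transducer is on an $e$-cycle whose length divides $P$. So, from a given state, the state reached on $e^{lP}$ is the same for all $l\ge1$, and the output has the form $xy^{l-1}$ with $x,y$ independent of $l$.

A \emph{block word} is a finite or infinite concatenation $B_0B_1\cdots$ of blocks
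\[
B_j=\#^{k_jP}a_j\,\bl^{l_jP}\quad\text{(\emph{full})}\qquad\text{or}\qquad B_j=a_j\,\bl^{l_jP}\quad\text{(\emph{short})},
\]
with $a_j\in A$ and $k_j,l_j\ge1$. In the case of $R_K$ all blocks are full. In the case of $R'_K$ the block $B_0$ is full and all others are short. The state reached on $B_0\cdots B_j$ does not depend on the exponents, and we denote it by $s(a_0\cdots a_j)$. For $w\neq\varepsilon$, the state $s(wa)$ is determined by $s(w)$ and $a$.

A \emph{block input} is an infinite block word, or a non-empty finite one followed by $\bl^\omega$. Every block input $\alpha$ is in the domain, and $\nu(\alpha)=\alpha$ in the case of $R'_K$. Hence $\cS(\alpha)$ is infinite, and the \emph{trace of $\alpha$}, by which we mean $\tr(\sigma(\alpha),\cS(\alpha))$, is not in $FE^\infty\cup K$. In this trace, read $j$ has value $a_j$ and position
\[
I_j=|B_0\cdots B_{j-1}|.
\]
The next lemma is the core of the paper. It says that $\cS$ outputs exactly one data letter per block, that this letter has the correct value, and that the output grows with $l_j$ but does not depend on $k_j$.

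\begin{lemma}[rigidity]\label{lem:rigid}
In every block word, the output of $\cS$ on $B_j$ is
\[
\bl^{p_j}\;b_j\;\bl^{q_j+r_j(l_j-1)},
\]
where $b_j\in\{a_j,\bar a_j\}$, $p_j,q_j\ge0$, $r_j\ge1$ and $p_0=0$. The tuple $(b_j,p_j,q_j,r_j)$ depends only on $a_0$ if $j=0$, and only on $s(a_0\cdots a_{j-1})$ and $a_j$ if $j\ge1$.
\end{lemma}

\begin{proof}
We use induction on $j$. Fix $a_0,\dots,a_{j-1}$. If $a_j=a$, then the output on $B_j$ has the form
\[
x\,y^{k_j-1}\,x_a\,y_a^{l_j-1},
\]
where $xy^{k_j-1}$ is the output on the letters $\#$, and $x=y=\varepsilon$ for a short block. The words $x,y$ depend only on the type of the block and the state in which it is entered. The words $x_a,y_a$ depend in addition on $a$. It suffices to prove
\[
x\in\bl^*,\qquad y=\varepsilon,\qquad x_a\in\bl^*\{a,\bar a\}\bl^*,\qquad y_a\in\bl^+,
\]
and that $xx_a$ does not start with a blank if $j=0$. For this we may choose the exponents of the earlier blocks as we like.

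\emph{Keeping the queue short.}
Take $k_i=1$ in the earlier full blocks. Choose $l_0,\dots,l_{j-1}$ in turn so large that $|\cS(B_0\cdots B_i)|>I_i$ for all $i<j$. This is possible because $r_i\ge1$ and $I_i$ does not depend on $l_i$. Let $u=B_0\cdots B_{j-1}$, and consider any block input that begins with $uB_j$.

By the induction hypothesis, $\cS(B_0\cdots B_i)$ contains exactly the writes $0,\dots,i$, with values $a_0,\dots,a_i$. So for each $i<j$, write $i+1$, if it exists, comes after read $i$. Suppose that the trace begins with a word of $C^i$, where $i<j$. The next event is not a read, since this would give a prefix in $F$. It is therefore write $i$, and the event after it is read $i$. Thus the trace begins with a word of $C^j$.

The prefixes that end with read $j$ and with read $j+1$ now have the shapes listed in the definition of $F$, so they are legal. As $I_j=|u|$, we obtain:
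\begin{enumerate}
\item[($*$)] Write $j$ exists, has value $a_j$, and has position at most $|u|$. If there is a block $B_{j+1}$, then write $j+1$ precedes read $j+1$ and has value $a_{j+1}$.
\end{enumerate}

\emph{The transducer is silent on its $\#$-cycle.}
Suppose that $xy^{k_j-1}$ contains a letter other than $\bl$. The first such letter is write $j$, whatever $a_j$ is. Choosing $a_j$ different from its value contradicts ($*$). So $xy^{k_j-1}$ consists of blanks, and write $j$ comes after it. By ($*$), $|xy^{k_j-1}|\le|u|$ for all $k_j$. Hence $x\in\bl^*$ and $y=\varepsilon$.

\emph{The transducer writes exactly one letter.}
The output on $uB_j\bl^\omega$ is infinite, so $y_a\ne\varepsilon$. For all large $l_j$ we thus have $|\cS(uB_j)|>|u|$. By ($*$), the word $x_ay_a^{l_j-1}$ then contains write $j$, whose value is $a$. If it contained a second letter other than $\bl$, that letter would be write $j+1$. Appending a block $B_{j+1}$ whose data letter differs from its value would contradict ($*$). So $x_ay_a^{l_j-1}$ has exactly one non-blank letter for all large $l_j$, which gives the required form of $x_a$ and $y_a$.

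Finally, if $j=0$ then $u=\varepsilon$, so write $0$ has position $0$ by ($*$).
\end{proof}

In the trace of a block input, write $j$ is therefore $\enq{b_j}$. Its position $O_j$ and the position $I_j$ of read $j$ satisfy $O_0=I_0=0$ and
\begin{equation}\label{eq:pos}
O_{j+1}=O_j+(1+q_j+p_{j+1})+r_j(l_j-1),\qquad I_{j+1}=I_j+|B_j|.
\end{equation}

\subsection{From Traces to Inputs}

With full blocks, the exponent $l_j$ postpones write $j+1$. The exponent $k_j$ postpones read $j+1$ and moves no write. This lets us schedule the events at will.

\begin{lemma}\label{lem:schedule}
Let $\cS$ realize $R_K$. Let $\tau$ be a legal trace that begins with a word of $C$ and has infinitely many reads. Then the trace of some block input equals $\tau$ up to marks.
\end{lemma}

\begin{proof}
Let $a_0a_1\cdots$ be the values written in $\tau$, which are also the values read. We use them as data letters. By Lemma~\ref{lem:rigid}, it remains to choose the exponents so that the events occur in the order of $\tau$. Write $0$ and read $0$ come first, at position $0$. We treat the other events of $\tau$ one after another.

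If the next event is write $j+1$, then $l_0,\dots,l_{j-1}$, and hence $O_j$, are already fixed. By~\eqref{eq:pos} we can choose $l_j$ so that $O_{j+1}$ exceeds the positions of all events treated so far.

If the next event is read $j+1$, then read $j$ has been treated. So has write $j+1$, because $\tau$ is legal. Thus $I_j$ and $l_j$ are fixed, and we choose $k_j$ so that $I_{j+1}$ exceeds the positions of all events treated so far.

No choice changes the position of an event treated earlier, and every exponent is eventually chosen.
\end{proof}

\subsection{From Counter Machines to Traces}

For a $d$-counter machine we take $A=\{\cc_1,\dots,\cc_d,\$\}$. We represent the counter values $\vec n$ by the content $\langle\vec n\rangle=\cc_1^{n_1}\cdots\cc_d^{n_d}\$$. Let $X_i=(\enq{\cc_i}\deq{\cc_i})^*$. To an edge $t$ whose instruction concerns counter $i$ we assign the regular language
\[
L_t=X_1\cdots X_{i-1}\,Y\,X_{i+1}\cdots X_d\;\enq{\$}\deq{\$},
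\qquad
Y=\begin{cases}\enq{\cc_i}X_i&\text{for }\mathrm{inc}(i),\\ \deq{\cc_i}X_i&\text{for }\mathrm{dec}(i),\\ \{\varepsilon\}&\text{for }\mathrm{zero}(i).\end{cases}
\]

\begin{lemma}\label{lem:round}
Let $\tau$ be a finite legal trace with content $\langle\vec n\rangle$. There is $\rho\in L_t$ such that $\tau\rho$ is legal iff $t$ is enabled on $\vec n$. For any such $\rho$, the content of $\tau\rho$ represents the counter values after $t$, and the content is never empty during $\rho$.
\end{lemma}

\begin{proof}
The reads of $\rho$ spell a word in $\cc_1^*\cdots\cc_d^*\$$. So $\tau\rho$ is legal iff they spell exactly $\langle\vec n\rangle$. This can be achieved iff $t$ is enabled, and then the writes of $\rho$ spell the code of the new counter values. The old letter $\$$ is read only after the new one has been written.
\end{proof}

For a set $L$ of unmarked traces, let $[L]$ be the set of traces that fall into $L$ when their marks are erased.

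\subparagraph{Main result.}
We can now answer the question of Filiot and Winter.

\begin{theorem}\label{thm:main}
The sequential synthesis problems for \AUT{} and for \DRAT{} are $\Pi^1_1$-complete. Hardness holds for automatic relations that have fixed alphabets, a fixed domain, and a fixed 2DFT uniformizer.
\end{theorem}

\begin{proof}
Membership is Proposition~\ref{prop:upper}. For hardness, let $\cM$ be a two-counter machine, and define
\begin{equation}\label{eq:K}
K=\Bigl[\ \enq{\$}\deq{\$}\enq{\$}\enq{\$}\deq{\$}\cdot\bigcup L_{t_0}L_{t_1}\cdots\Bigr].
\end{equation}
The union ranges over the infinite paths $t_0t_1\cdots$ in the graph of $\cM$ that start in the initial state and visit it infinitely often. The set $K$ is effectively admissible. Its five initial events form a legal trace with content $\langle0,0\rangle$. By Lemma~\ref{lem:round}, $K$ contains a legal trace iff $\cM$ has a recurring run.

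Suppose that $\cM$ has no recurring run. The function $h$ is computed by a 1DFT with one state, and its traces are legal by Lemma~\ref{lem:basic}(3). They avoid both $FE^\infty$ and $K$, so this 1DFT realizes $R_K$.

Suppose that $\cM$ has a recurring run, and let $\tau\in K$ be legal. If some 1DFT realized $R_K$, then Lemma~\ref{lem:schedule} would give a block input whose trace is $\tau$ up to marks. This trace would lie in $K$, a contradiction.

So $R_K$ is realized by a 1DFT iff $\cM$ has no recurring run. The theorem follows from (F1) and Lemma~\ref{lem:basic}.
\end{proof}

\section{The Special Case of a Single Missing Input}\label{sec:single}

We turn to the domain $D'=\Sigma^\omega\setminus\{\#^\omega\}$. A 1DFT may now wait only once, at the start of the input. After that, the exponent $l_j$ moves both write $j+1$ and read $j+1$, so we need other ways to schedule the events.

\subsection{Automatic Safety Specifications}\label{sec:safety}

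\begin{theorem}\label{thm:safety}
On safety specifications, the sequential synthesis problems for \AUT{} and for \DRAT{} are $\Sigma^0_2$-complete. Hardness holds for automatic safety specifications that have domain $\Sigma^\omega\setminus\{\#^\omega\}$ and a 2DFT uniformizer.
\end{theorem}

One long initial wait leaves enough room for any finite computation. We prove this first. We then use the marks to make the implementation answer a question that a finite automaton can answer only if a given set is finite.

\begin{lemma}\label{lem:finite}
Let $\cS$ realize $R'_K$. Let $\tau$ be a finite legal trace that begins with a word of $CE_!$, such that every prefix of length at least $3$ has non-empty content. Then the trace of some block input begins with $\tau$, up to marks.
\end{lemma}

\begin{proof}
Let $a_0\cdots a_n$ be the values written in $\tau$, and extend $\tau$ by the reads of its remaining content. By assumption, write $j+1$ precedes read $j$ for $1\le j<n$. We use the input $B_0\cdots B_n\bl^\omega$ with data letters $a_0,\dots,a_n$. These letters fix the numbers $p_j,q_j,r_j$.

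We first solve the scheduling problem over the rationals, ignoring additive constants. For positive rationals $\mu,\lambda_0,\dots,\lambda_{n-1}$, put
\[
o_1=r_0\lambda_0,\quad \iota_1=P(\mu+\lambda_0),\quad o_{j+1}=o_j+r_j\lambda_j,\quad \iota_{j+1}=\iota_j+P\lambda_j\qquad(1\le j<n).
\]
We call $o_j$ and $\iota_j$ the \emph{times} of write $j$ and read $j$. We choose the parameters so that the times increase strictly along $\tau$, from write $1$ onwards. The invariant is that the time of the next read, if there is one, is already defined and exceeds the time $\theta$ of the last event treated.

For write $1$, take $\lambda_0=1$ and $\mu$ so large that $o_1<\iota_1$. Suppose that the next event is write $j+1$, and that the next read is read $i$. Then $o_j\le\theta<\iota_i$, so we can choose $\lambda_j>0$ with $\theta<o_{j+1}<\iota_i$. This also defines $\iota_{j+1}$. Suppose instead that the next event is read $i$. Its time exceeds $\theta$ by the invariant. If $i<n$, then write $i+1$ has been treated, so $\iota_{i+1}$ is defined and exceeds $\iota_i$. In both cases the invariant is preserved.

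Now let $M$ be a common multiple of the denominators of the parameters. Put $k_0=M\mu$, $l_j=M\lambda_j$ for $j<n$, and $l_n=1$. By~\eqref{eq:pos}, the differences $O_j-Mo_j$ and $I_j-M\iota_j$ do not depend on $M$. For large $M$, the positions of the events are therefore positive and ordered like their times. Write $0$ and read $0$ come before them, at position $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:safety}]
Membership is Proposition~\ref{prop:upper}. For hardness, let $Z$ be a recursively enumerable set of positive integers. By (F2), we can compute machines $\cM_0$ and $\cM_1$, with the same number of counters, that accept
\[
\{(n,n)\mid n\in Z\}\qquad\text{and}\qquad\{(m,n)\mid m\ne n\},
\]
respectively. Let $H_i$ be the union of the languages $L_{t_1}\cdots L_{t_\ell}$ over all paths $t_1\cdots t_\ell$ from the initial to the final state of $\cM_i$. Define
\[
G=\bigl[\,\enq{\$}\deq{\$}(\enq{\cc_1})^+(\enq{\cc_2})^+\bigr]\cdot\bigl(\enq{\$}[H_0]\ \cup\ \enq{\bar\$}[H_1]\bigr),\qquad K=GE^\infty .
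\]
Thus the mark on the second $\$$ selects which machine is simulated. The set $K$ is admissible. A pair in $D'\times\Gamma^\omega$ lies outside $R'_K$ iff its trace has a prefix in $F\cup G$, and this is witnessed by finite prefixes of the pair. So $R'_K$ is a safety specification. By (F3), it suffices to show that $R'_K$ is realized by a 1DFT iff $Z$ is finite.

Let $Z$ be finite. Consider the 1DFT that computes $h\circ\nu$, except that it marks a letter $\$$ exactly when the data letters seen so far, including this one, spell $\$\cc_1^n\cc_2^n\$$ with $n\in Z$. Its traces are legal by Lemma~\ref{lem:basic}(3), so they have no prefix in $F$. Suppose that one of them has a prefix in $G$, whose written values begin with $\$\cc_1^m\cc_2^n\$$. We apply Lemma~\ref{lem:round}. If the second $\$$ is unmarked, then $\cM_0$ accepts $(m,n)$, so $m=n\in Z$ and the letter should have been marked. If it is marked, then $\cM_1$ accepts $(m,n)$, so $m\neq n$ and it should not have been marked. Hence this 1DFT realizes $R'_K$.

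Conversely, let $\cS$ realize $R'_K$ with $N$ states. We show that $|Z|\le N$. Otherwise there are distinct $m,n\in Z$ with $s(\$\cc_1^m)=s(\$\cc_1^n)$, and hence $s(\$\cc_1^m\cc_2^n)=s(\$\cc_1^n\cc_2^n)$. By Lemma~\ref{lem:rigid}, in both situations $\cS$ outputs the same letter $b\in\{\$,\bar\$\}$ on a next block with data letter $\$$.

If $b=\$$, take an accepting run of $\cM_0$ on $(n,n)$. If $b=\bar\$$, take an accepting run of $\cM_1$ on $(m,n)$. By Lemma~\ref{lem:round}, this run yields a legal trace $\tau\in G$ that satisfies the assumptions of Lemma~\ref{lem:finite}. So the trace of some block input begins with $\tau$ up to marks. In that trace the second $\$$ is written as $b$, just as in $\tau$, and $G$ ignores all other marks. The trace thus has a prefix in $G$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:size}
Among automatic safety specifications that are realized by a 1DFT, the number of states of a smallest such 1DFT is not bounded by any computable function of the size of the specification.
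\end{corollary}

\begin{proof}
Given such a bound, the proof above would let us compute, from an index of $Z$, a number $N$ such that $Z$ is infinite iff $|Z|>N$. Infinity of $Z$ would then be semi-decidable, contradicting (F3).
\end{proof}

\subsection{Deterministic Rational Specifications}

A two-tape automaton can make room for an infinite computation by reading the output faster than the input. It has to do so in a way that the implementation cannot detect.

\begin{theorem}\label{thm:drat}
The sequential synthesis problem for \DRAT{} is $\Pi^1_1$-complete even for relations that have domain $\Sigma^\omega\setminus\{\#^\omega\}$ and a 2DFT uniformizer.
\end{theorem}

\begin{proof}
Let $\cM$ be a two-counter machine, and let $K$ be as in~\eqref{eq:K}. For $\alpha\in D'$, write $\nu(\alpha)=\#^ke_0e_1\cdots$ with $e_i\in A_\bl$. Call a pair $(\alpha,\beta)$ \emph{fast} if at least two of the first $k$ letters of $\beta$ are not blank, and \emph{slow} otherwise. Put
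\[
\gamma=\begin{cases}e_0\bl^k\,e_1e_2e_3\cdots=\sigma(\nu(\alpha))&\text{if the pair is slow,}\\ e_0\bl^k\,e_1\bl^3e_2\bl^3e_3\bl^3\cdots&\text{if the pair is fast.}\end{cases}
\]
Let $R''_K$ consist of the pairs in $D'\times\Gamma^\omega$ with $\tr(\gamma,\beta)\notin FE^\infty\cup K$.

This relation is effectively in \DRAT. An automaton reads $k+1$ letters of each tape alternately, after which it knows whether the pair is fast. From then on it reads one output letter per input letter if the pair is slow, and four if it is fast. As in Lemma~\ref{lem:basic}(1), membership is an $\omega$-regular property of the resulting interleaving, so it can be checked by a deterministic parity automaton.

The function $\sigma\circ\nu$ yields only slow pairs. So it uniformizes $R''_K$, and the domain is $D'$. The sequential function $h\circ\nu$ yields only legal traces, because in a fast pair the reads are merely postponed. It therefore realizes $R''_K$ if $\cM$ has no recurring run.

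Assume now that $\cM$ has a recurring run and that $\cS$ realizes $R''_K$. We use the same block inputs as for $R'_K$, with their traces computed from $\gamma$.

\emph{Lemma~\ref{lem:rigid} still holds, and $r_j\le P$.}
For $j=0$, property ($*$) holds for slow and fast pairs alike, since read $0$ has position $0$ in both cases. For $j\ge1$, recall that $k_0=1$ in the proof of the lemma, and choose $l_0$ there so large that also $|\cS(B_0)|\ge P$. All pairs considered are then slow, and the proof is unchanged. Next, take $u$ as in that proof, let $l_j$ be large, and let $k_0=1$. The pair is then slow even if $j=0$, so ($*$) gives
\[
r_j(l_j-1)\le O_{j+1}\le I_{j+1}\le|u|+P+1+l_jP .
\]
Letting $l_j$ grow, we get $r_j\le P$.

\emph{Scheduling.}
Let $\tau\in K$ be legal, and use its written values as data letters. By the form of $K$, at most two writes lie between any two consecutive reads of $\tau$. Let $\kappa$ bound the finitely many possible values of $1+q_j+p_{j+1}$. Put $\Lambda=4(P+\kappa)$ and $k_0=2\Lambda$. In a fast pair, the position $J_i$ of read $i$ is determined by $k_0,l_0,\dots,l_{i-1}$, and
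\[
J_0=0,\qquad J_{i+1}-J_i\ge4Pl_i .
\]
Suppose that write $j+1$ is the $m$-th write between read $i$ and read $i+1$ in $\tau$. Then $m\in\{1,2\}$, and $i\le j$ by legality. By induction on $j$, we choose $l_j$ so that
\begin{equation}\label{eq:place}
J_i+m\Lambda\le O_{j+1}<J_i+m\Lambda+P\qquad\text{and}\qquad J_{j+1}-J_j\ge3\Lambda .
\end{equation}
The induction hypothesis gives $O_j\le J_i$ if $m=1$, and $O_j<J_i+\Lambda+P$ if $m=2$. In both cases $O_j\le J_i+m\Lambda-(\Lambda-P)$. By~\eqref{eq:pos}, the choice $l_j=1$ gives $O_{j+1}\le O_j+\kappa\le J_i+m\Lambda$, and each increment of $l_j$ adds $r_j\in\{1,\dots,P\}$. So some $l_j$ satisfies the first part of~\eqref{eq:place}. For this choice,
\[
Pl_j\ge O_{j+1}-O_j-\kappa\ge\Lambda-P-\kappa=\tfrac34\Lambda,
\]
which yields the second part.

Write $1$ is the first write after read $0$, so $O_1<\Lambda+P\le k_0P$. The pair is thus indeed fast. By~\eqref{eq:place}, its trace is $\tau$ up to marks, and hence lies in $K$. This is a contradiction, and the theorem follows from (F1) and Proposition~\ref{prop:upper}.
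\end{proof}

\section{Discussion}

\subparagraph{Sublogarithmic memory.}
A little unbounded memory does not restore decidability. Consider a Turing machine that reads its input from left to right, and uses $o(\log n)$ work cells on the first $n$ letters of every input in the domain. By a classical argument~\cite{SHL65}, its memory is bounded.

Indeed, let $u$ be a shortest prefix of a word in the domain on which more than $m$ cells are used. To each position of $u$, attach the memory configuration on entering it and the state of a deterministic automaton for the domain. These pairs are distinct, since otherwise $u$ could be shortened. So $|u|\le2^{O(m)}$, which contradicts the space bound for large $m$.

A machine with bounded memory is a 1DFT. Our theorems therefore hold unchanged for implementations with $o(\log n)$ memory. In contrast, all our hard instances have implementations with $O(\log n)$ memory, because $\sigma$ and $\sigma\circ\nu$ need only one counter.

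\subparagraph{Silent cycles.}
Call a cycle of a 1DFT \emph{silent} if it produces no output. An automatic relation $R$ is realized by a 1DFT without reachable silent cycles iff the total automatic relation
\[
R\cup\bigl((\Sigma^\omega\setminus\dom(R))\times\Gamma^\omega\bigr)
\]
is realized by a 1DFT. This is decidable by~\cite{FW}. The implementations built in the proof of Theorem~\ref{thm:safety} need only one silent cycle, the loop on $\#$ at the initial state. Allowing this one loop thus makes the problem undecidable.

\section{Conclusion and Future Work}

The theorem of Filiot and Winter has no one-way counterpart for arbitrary domains. Synthesis of sequential functions is $\Pi^1_1$-complete for automatic and for deterministic rational specifications, and it becomes undecidable as soon as one input may be removed from a total domain.

We have not determined the exact degree in one subcase. For automatic relations with a single missing input and an arbitrary parity condition, we only know that the problem is $\Sigma^0_2$-hard and in $\Pi^1_1$. It is also natural to ask whether synthesis of implementations with logarithmic memory is decidable. Such implementations can remember how long they have waited, so our reductions do not apply to them.

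\end{document}
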